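\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wal}{\widehat{\alpha}}

\title{On negative curves defined by Frobenius.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ideal of a space monomial curve that is not a complete intersection is generated by the minors of a $2\times3$ matrix. We prove that in every characteristic $p>0$, for each first row of this matrix and almost every second row, the symbolic Rees algebra is Noetherian. Equivalently, the blowup of the corresponding weighted projective plane is a Mori Dream Space. The proof uses a family of curves built from Frobenius, which contains every curve that is negative by more than an explicit margin. It determines the Waldschmidt constant to first order in all characteristics, in terms of Han's fractal function. In characteristic zero the limits of these curves give nef divisors on blown-up toric surfaces whose semiampleness is decided by Schwarz's list.
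\end{abstract}

\maketitle

\section{Introduction}

The ground field $K$ is algebraically closed of characteristic $p\geq0$. The letter $q$ denotes one of $1,p,p^2,\ldots$, with $q=1$ if $p=0$. Indices $i$ are taken modulo $3$.

Let $a_1,a_2,a_3$ be pairwise coprime, and let
\[ X=\operatorname{Bl}_e\PP(a_1,a_2,a_3),\qquad e=[1:1:1]. \]
The ideal $\fp\subset K[x_1,x_2,x_3]$ of $e$ defines a space monomial curve. The symbolic Rees algebra $\bigoplus_m\fp^{(m)}$ is Noetherian exactly when $X$ is a Mori Dream Space (MDS). We call an irreducible curve in $X$ \emph{negative} if it has strictly negative self-intersection and is not the exceptional curve $E$. Cutkosky \cite{Cu} proved that for $p>0$ the existence of a negative curve makes $X$ a MDS. For $p=0$ this fails \cite{GNW,KN,GGK1}, and the case where the negative curve has multiplicity one at $e$ is settled in \cite{IK}.

In positive characteristic the main difficulty is therefore to find negative curves. They exist when $(a_1+a_2+a_3)^2>a_1a_2a_3$ and $a_1a_2a_3$ is not a square \cite{Cu}. Gonz\'alez Anaya, Gonz\'alez and Karu constructed infinite families of them over $\ZZ$ \cite{GGK1,GGK2}. These families leave parts of the parameter space uncovered, and there one expects no negative curves in characteristic zero \cite{KM,GGK3}. A few additional curves are known in characteristic $2$ \cite{Ku1,GGK3}. We show that near the point of the parameter space corresponding to $\PP^2$, the additional curves of any fixed positive characteristic fill almost all of the uncovered part.

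If $\fp$ is a complete intersection, then $X$ is a MDS. Otherwise, by Herzog \cite{He}, $\fp$ is generated by the maximal minors $f_1,f_2,f_3$ of a matrix
\begin{equation}\label{eq-matrix}
\begin{pmatrix} x_1^{s_1}&x_2^{s_2}&x_3^{s_3}\\ x_2^{t_2}&x_3^{t_3}&x_1^{t_1}\end{pmatrix},
\qquad f_i=x_i^{t_i}x_{i+1}^{s_{i+1}}-x_{i+2}^{s_{i+2}+t_{i+2}},
\end{equation}
with positive exponents. The weights are
\begin{equation}\label{eq-weights}
a_i=s_{i+1}s_{i+2}+t_{i+1}s_{i+2}+t_{i+1}t_{i+2}.
\end{equation}
Any exponents for which these numbers are pairwise coprime occur. Put
\[ u_i=x_i^{s_i}f_i,\qquad v_i=x_i^{t_i}f_{i-1},\qquad \lambda_i=\frac{s_i}{t_i},\qquad \rho=\lambda_1+\lambda_2+\lambda_3. \]
The rows of the matrix give $\sum u_i=\sum v_i=0$. Thus $u$ and $v$ are two pencils with values in the line $\Lambda=\{z_1+z_2+z_3=0\}\subset\PP^2$. Define
\[ \theta=\frac{2(t_1t_2t_3-s_1s_2s_3)+\rho\deg v_1}{2+\rho}. \]

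Our curves are given by equations $u^q=\beta(v)$, where $u^q=[u_1^q:u_2^q:u_3^q]$ and $\beta$ is a self-map of $\Lambda$. The first theorem says that all sufficiently negative curves arise in this way. Multiplicities are always taken at $e$.

\begin{theorem}\label{thm-curves}
Let $h$ be an irreducible form of degree $d$ and multiplicity $m\geq 1$ such that
\[ \frac dm<\frac{a_1a_2a_3}{\theta}. \]
Then either $h$ is proportional to some $f_i$, or $(u,v)$ maps $V(h)$ birationally onto a curve $u^q=\beta(v)$. Here $\beta:\Lambda\to\Lambda$ has degree $n$ with $1\leq n\leq q\rho/2$, and $\beta$ is separable if $q>1$. In particular, $V(h)$ is rational.
\end{theorem}

The Waldschmidt constant $\wal$ of $\fp$ is the infimum of $d/m$ over all nonzero forms in $\fp$. It is at most $\sqrt{a_1a_2a_3}$, and the inequality is strict exactly when $X$ has a negative curve. Write $|\cdot|$ for the $\ell^1$-norm on $\RR^3$, and call $k\in\ZZ^3$ \emph{odd} if $k_1+k_2+k_3$ is odd. Let
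\[ \delta_p(\lambda)=\max\Big(0,\ \sup_{q,\ k\text{ odd}}\frac{1-|q\lambda-k|}{q}\Big). \]
For $p>0$ and small $\lambda$ this is the function found by Han \cite{Han,Mo} in her computation of Hilbert-Kunz functions.

\begin{theorem}\label{thm-formula}
There are absolute constants $\rho_0,c_0>0$ such that, in every characteristic and for every matrix \eqref{eq-matrix} with pairwise coprime weights and $\rho\leq\rho_0$,
\[ \Big|\frac{\wal}{\sqrt{a_1a_2a_3}}-1+\frac{\delta_p(\lambda)}2\Big|\leq c_0\rho^2. \]
\end{theorem}

For $p>0$ the function $\delta_p$ is positive almost everywhere. This gives our main result on finite generation.

\begin{theorem}\label{thm-main}
Let $p>0$ and fix $s_1,s_2,s_3\geq1$. There is a $\gamma>0$, depending only on $p$, with the following property. Among the triples $(t_1,t_2,t_3)\in[1,N]^3$ for which the weights \eqref{eq-weights} are pairwise coprime, all but $O(N^{3-\gamma})$ give a surface $X$ that has a negative curve and is a MDS.
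\end{theorem}

The weights are pairwise coprime for a positive proportion of all triples (Remark~\ref{rem-sieve}), so the exceptions have relative density zero. The theorem is of interest when $\lambda$ satisfies the triangle inequalities, which also happens for a positive proportion. For almost all of these triples no $f_i$ is negative. Moreover $\delta_0(\lambda)=0$, so for almost all of them $\wal$ is strictly smaller in characteristic $p$ than in characteristic zero.

The error term disappears if we replace the triangle of $\PP(a_1,a_2,a_3)$ by a hexagon. Let $\lambda\in\QQ^3$ satisfy
\begin{equation}\label{eq-tetra}
0<\lambda_i<\rho/2<1,
\end{equation}
and let
\[ P_\lambda=\Big\{y\in\RR^3\ \Big|\ \sum y_i=1+\rho,\quad \lambda_i\big(y_{i+1}-\tfrac\rho2\big)\leq y_i\leq1+\tfrac\rho2\Big\}. \]
This hexagon defines a toric surface with the same torus as $\PP^2$, and an ample $\QQ$-divisor $L$ on it. On its blowup $X_\lambda$ at $e$, consider $D=L-(1+\rho/2)E$.

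By \eqref{eq-tetra} there is a spherical triangle with sides $\pi\lambda_i$. Hence there are noncommuting $g_1,g_2,g_3\in SU(2)$ with product $1$ and traces $2\cos\pi\lambda_i$. Let $\Gamma_\lambda$ be the group they generate. The cases where it is finite form Schwarz's list \cite{Sch}.

\begin{theorem}\label{thm-hexagon}
The divisor $D$ satisfies $D\cdot D=0$.
\begin{enumerate}
\item If $p>0$, then $D$ is nef if and only if $\delta_p(\lambda)=0$.
\item If $p=0$, then $D$ is nef. It is semiample if $\Gamma_\lambda$ is finite. Otherwise no positive multiple of $D$ is effective, so the effective cone of $X_\lambda$ is not closed and $X_\lambda$ is not a MDS.
\end{enumerate}
\end{theorem}

\begin{example}
The weights $(10,9,13)$ have $s=(1,1,1)$, $t=(3,3,2)$ and $\theta=666/19$. In characteristic zero Theorem~\ref{thm-curves} gives $\wal\geq1235/37>33.37$, while $\sqrt{1170}<34.21$. Proposition~\ref{prop-xi} with $q=p$ and $k=(1,1,1)$ gives $\wal\leq100/3$ for $p=2$ (compare \cite{Ku1}) and $\wal\leq130/4$ for $p=3$.

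For $\lambda=(\frac14,\frac14,\frac14)$, the divisor $D$ is nef exactly when $p=0$ or $p\equiv\pm1\pmod 8$.
\end{example}

\begin{remark}
These results fall short of a classification. They do not decide the triples with $\delta_p(\lambda)=O(\rho^2)$. In particular, they do not show that $\wal$ can be irrational. That question is tied to Nagata's conjecture \cite{CK}, but the recent proof of the conjecture \cite{OAI} concerns very general points and does not answer it. We also give no non-Noetherian example with $p>0$. Kurano \cite{Ku2} has found one for an ideal of minors that is not prime.
\end{remark}

Several ideas below come from other settings. Cheng and van Dobben de Bruyn \cite{CD} used Frobenius to produce very negative curves on rational surfaces. The combination of Frobenius descent and a Wronskian in Section~\ref{sec-curves} follows Monsky's proof \cite{Mo} of Han's theorem. The divisor $D$ is a form of Mumford's example \cite[I.10]{Ha} for a parabolic bundle \cite{MS}, and its dependence on $p$ is of the kind observed by Brenner \cite{Br}.

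\section{Preliminaries about monomial curves and negative curves.}

\subsection{Degrees and multiplicities.}
A form of degree $d$ and multiplicity $m$ defines an effective divisor on $X$ with self-intersection $d^2/(a_1a_2a_3)-m^2$. Two forms with no common factor satisfy
\begin{equation}\label{eq-bezout}
dd'\geq mm'a_1a_2a_3.
\end{equation}
Degree and multiplicity are additive, so $\wal$ may be computed from irreducible forms. The bound $\wal\leq\sqrt{a_1a_2a_3}$ follows by counting dimensions.

Put $\tau=t_1t_2t_3$ and $w_i=1+\lambda_{i-1}+\lambda_{i-1}\lambda_{i+1}$. Let $\sigma_2,\sigma_3$ be the second and third elementary symmetric functions of $\lambda$. From \eqref{eq-weights} we get
\begin{equation}\label{eq-degrees}
\begin{aligned}
a_it_i&=\tau w_i, & \deg u_i&=\tau(1+\rho+\sigma_2+2\sigma_3),\\
\deg f_i&=\tau w_{i-1}(1+\lambda_{i-1}),\quad & \deg v_i&=\tau(2+\rho+\sigma_2+\sigma_3).
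\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{eq-det}
\deg u_1-\sum a_is_i=t_1t_2t_3-s_1s_2s_3.
\end{equation}
Since $a_1a_2a_3=\tau^2w_1w_2w_3$, for small $\rho$ we also have
\begin{equation}\label{eq-expand}
\begin{gathered}
\sqrt{a_1a_2a_3}=\tau\big(1+\tfrac\rho2+O(\rho^2)\big),\qquad \theta=\tau\big(1+\tfrac\rho2+O(\rho^2)\big),\\
\deg f_i=\tau\big(1+\rho-\lambda_i+O(\rho^2)\big).
\end{gathered}
\end{equation}

\subsection{The two pencils.}
Let $T\subset\PP(a_1,a_2,a_3)$ be the torus and let $T^\circ=T\smallsetminus V(f_1f_2f_3)$.

\begin{lemma}\label{lem-pencils}
The map $(u,v):T^\circ\to\Lambda\times\Lambda$ is an open immersion. Every member of either pencil, other than the $u_i$ and the $v_i$, is irreducible of multiplicity one.
\end{lemma}

\begin{proof}
The quotient of the two monomials of $f_i$ is a character of $T$. These three characters generate the character lattice, because the $f_i$ cut out the reduced point $e$. One of them is
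\[ \frac{x_1^{s_1}x_3^{t_3}}{x_2^{s_2+t_2}}=\frac{u_1v_3}{u_2v_2}, \]
and the others are obtained cyclically. So $(u,v)$ is birational and injective on $T^\circ$, hence an open immersion.

Neither pencil has a fixed component. Each $x_i$ and each $f_i$ divides one of $u_1,u_2,u_3$, so it divides no other member of $u$. The other members are therefore closures of fibers in $T^\circ$, and these are reduced and irreducible. The same holds for $v$. Finally, the linear parts $\bar f_i$ of the $f_i$ at $e$ span the cotangent space and have sum zero. Any two of them are thus independent, which gives the multiplicity.
\end{proof}

\section{A family of curves.}\label{sec-curves}

We regard $u$ and $v$ both as forms in $x_1,x_2,x_3$ and as coordinates on $\Lambda\times\Lambda$. Let $F=(F_1,F_2,F_3)$ be a nonzero triple of forms of degree $n$ on $\Lambda$ with sum zero. Since $u_1^q+u_2^q+u_3^q=0$, the nonzero form
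\[ \Xi_{q,F}=u_i^qF_{i+1}(v)-u_{i+1}^qF_i(v) \]
does not depend on $i$. This independence is what forces $\Xi_{q,F}$ to be divisible by high powers of all three variables.

\begin{proposition}\label{prop-xi}
Let $k\in\ZZ^3_{\geq0}$ with $|k|=2n+1$. There is a triple $F$ as above with $v_i^{k_i}$ dividing $F_i$. For every $q$, the quotient
\[ \xi_{q,k}=\Xi_{q,F}\Big/\prod x_i^{\min(qs_i,k_it_i)} \]
is a nonzero element of $\fp^{(q+n)}$ of degree
\[ q\deg u_1+n\deg v_1-\sum a_i\min(qs_i,k_it_i). \]
\end{proposition}

\begin{proof}
Triples of degree $n$ with the required divisibility form a space of dimension at least $3(n+1)-|k|=n+2$. The equation $\sum F_i=0$ imposes $n+1$ conditions, so $F$ exists. The $i$-th expression for $\Xi_{q,F}$ is divisible by $x_i^{\min(qs_i,k_it_i)}$. All $u_i$ and $v_i$ vanish at $e$, while monomials do not.
\end{proof}

Next we describe the possible factors of these forms.

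\begin{lemma}\label{lem-factors}
On $\Lambda\times\Lambda$, every irreducible factor of $\Xi_{q,F}$ is linear in $u$, or linear in $v$, or proportional to some $\Xi_{q',F'}$. In the last case the $F'_i$ are coprime of degree $n'\geq1$, we have $n'/q'\leq n/q$, and the map $\beta=[F_1':F_2':F_3']$ is separable if $q'>1$.

If $\beta$ is separable and $k'_i$ is the order of $F_i'$ at $v_i=0$, then $|k'|\leq2n'+1$.
\end{lemma}

\begin{proof}
Remove the common factor of the $F_i$. Write what remains as $F_i'^{\,q/q'}$ with $q'$ as small as possible. Then $\Xi_{q,F}$ is a form in $v$ times a power of $\Xi_{q',F'}$. If $n'=0$, then $q'=1$ and this factor is linear in $u$. Otherwise it is irreducible, because the $F_i'$ are coprime and either $q'=1$ or $F_1'/F_2'$ is not a $p$-th power.

The Wronskian of a separable map of degree $n'$ is a nonzero form of degree $2n'-2$. It vanishes to order at least $k_i'-1$ at $v_i=0$, which gives the last claim.
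\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-curves}]
Suppose first that $p>0$. For each large $q$ choose an odd $k$ with
\begin{equation}\label{eq-test}
q\lambda_i-2\leq k_i\leq q\lambda_i.
\end{equation}
Then $n\leq q\rho/2$ and $n/q\to\rho/2$. By \eqref{eq-det}, the ratio $\deg\xi_{q,k}/(q+n)$ tends to $\theta$. The pair $h,\xi_{q,k}$ therefore violates \eqref{eq-bezout} for large $q$, so $h$ divides $\xi_{q,k}$.

Applying \eqref{eq-bezout} to $\xi_{q,k}$ and a general member of either pencil gives $\theta\deg u_1\geq a_1a_2a_3$ and $\theta\deg v_1\geq a_1a_2a_3$. Thus $h$ is not a member of either pencil. If $h$ is not proportional to some $f_i$, then $V(h)$ meets $T^\circ$, and Lemmas~\ref{lem-pencils} and~\ref{lem-factors} give the result.

Now let $p=0$, and assume again that $V(h)$ meets $T^\circ$. Let $G(u,v)$ be the equation of its image, of bidegree $(r,n)$. Spread $h$ and $G$ out over a finitely generated $\ZZ$-algebra. Reduce at a general closed point of residue characteristic greater than $r$. Both forms remain geometrically irreducible, and $h$ keeps its degree and multiplicity. By the first case, $1\leq n\leq r\rho/2$ and $r$ is a power of the residue characteristic. Hence $r=1$.
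\end{proof}

\section{Proofs of Theorems~\ref{thm-formula} and~\ref{thm-main}.}

\subsection{The Waldschmidt constant.}
Set
\[ \mu(q,n,k)=\frac{q\rho}2+n-\sum\min(q\lambda_i,k_i). \]
Since $2\min(a,b)=a+b-|a-b|$, we have
\begin{equation}\label{eq-mu}
\mu(q,n,k)=\frac{|q\lambda-k|-1}2\qquad\text{if } k\in\ZZ^3_{\geq0},\ |k|=2n+1.
\end{equation}
Increasing an entry of $k$ does not increase $\mu$. Therefore
\begin{equation}\label{eq-mu2}
\mu(q,n,k)\geq-\frac{q\,\delta_p(\lambda)}2\qquad\text{if } k\in\ZZ^3_{\geq0},\ |k|\leq2n+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
All implied constants in this proof are absolute. Suppose that $0\leq n\leq q\rho/2$, that $0\leq b_i\leq n$, and that
\begin{equation}\label{eq-dm}
\begin{aligned}
d&=q\deg u_1+n\deg v_1-\sum a_i\min(qs_i,k_it_i)-\sum b_i\deg f_i,\\
m&=q+n-\sum b_i.
\end{aligned}
\end{equation}
By \eqref{eq-degrees}, $m=q(1+O(\rho))$ and
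\[ d/\tau-m=q\rho+n-\sum\min(q\lambda_i,k_i)+O(q\rho^2). \]
The right hand side is $O(q\rho)$. Dividing by $m$ and using \eqref{eq-expand}, we obtain
\begin{equation}\label{eq-ratio}
\frac{d}{m\sqrt{a_1a_2a_3}}=1+\frac{\mu(q,n,k)}q+O(\rho^2).
\end{equation}

We first bound $\wal$ from above. If $\delta_p(\lambda)=0$, we use $\wal\leq\sqrt{a_1a_2a_3}$. Otherwise let $k$ be odd with $|q\lambda-k|<1$. Then $k_i\geq0$, and $|k|=2n+1<q\rho+1$. Apply \eqref{eq-ratio} to $\xi_{q,k}$, with all $b_i=0$. Using \eqref{eq-mu} and optimizing over $q$ and $k$ gives
\[ \frac{\wal}{\sqrt{a_1a_2a_3}}\leq1-\frac{\delta_p(\lambda)}2+O(\rho^2). \]

For the lower bound, let $h\in\fp$ be irreducible. If $d/m\geq a_1a_2a_3/\theta$, then \eqref{eq-expand} suffices. It also suffices for $h=f_i$. Indeed, taking $q=1$ and $k$ the $i$-th unit vector shows that $\delta_p(\lambda)\geq2\lambda_i-\rho$.

In the remaining case, Theorem~\ref{thm-curves} says that the image of $V(h)$ has an irreducible equation $\Xi=\Xi_{q,F}$, with the $F_i$ coprime of degree $n$ and $1\leq n\leq q\rho/2<q$. In particular $q>1$, so $\beta$ is separable. Let $k_i$ be the order of $F_i$ at $v_i=0$. By Lemma~\ref{lem-pencils}, up to a scalar,
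\[ \Xi=h\prod x_i^{l_i}\prod f_i^{b_i}. \]
We check that the degree and multiplicity of $h$ have the form \eqref{eq-dm}.
\begin{enumerate}
\item Along $f_i=0$, the term $u_i^qF_{i+1}$ has order at least $q$, while $u_{i+1}^qF_i$ has order at most $n<q$. Hence $b_i\leq n$.
\item We have $l_i=\min(qs_i,k_it_i)$. This is clear unless $qs_i=k_it_i$, so assume equality and take $i=1$. Up to sign, the initial terms in $x_1$ of $u_1/u_2$ and $v_2/v_1$ are
\[ x_1^{s_1}x_2^{-s_2-t_2}x_3^{t_3}\qquad\text{and}\qquad x_1^{-t_1}x_2^{-s_2}x_3^{s_3+t_3}. \]
The initial term of $(u_1/u_2)^q(v_2/v_1)^{k_1}$ thus involves $x_3$, and the two terms of $\Xi$ do not cancel.
\item The multiplicity of $\Xi$ is exactly $q+n$. Otherwise $\bar f_1^{\,q}$ would divide a nonzero form of degree $n$.
\end{enumerate}
By Lemma~\ref{lem-factors}, $|k|\leq2n+1$. The lower bound now follows from \eqref{eq-ratio} and \eqref{eq-mu2}.
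\end{proof}

\subsection{Counting the exceptions.}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Discard the $O(N^{2.9})$ triples with some $t_i<N^{0.9}$. The others have $\rho=O(N^{-0.9})$. Call such a triple \emph{bad} if $\delta_p(\lambda)\leq2c_0\rho^2$. If $N$ is large and a triple with pairwise coprime weights is not bad, then $X$ has a negative curve by Theorem~\ref{thm-formula}. It is then a MDS by Cutkosky's theorem. So it suffices to count bad triples.

Let $Q=p^3$. A \emph{cube of level $j$} is a set $Q^{-j}(z+[0,1)^3)$ with $z\in\ZZ^3$. It has a vertex $Q^{-j}k$ with $k$ odd. On the subcube of level $j+1$ at this vertex,
\[ \delta_p\geq(1-3/Q)\,Q^{-j}\geq Q^{-j}/2. \]
Let $Q^{j_0}$ and $Q^{j_1}$ be the least powers of $Q$ exceeding $N^{1.1}$ and $N^{1.2}$. For $j<j_1$ and large $N$, this subcube contains no point $\lambda$ coming from a bad triple. Apply this at the levels $j_0,\ldots,j_1-1$. In any cube $B$ of level $j_0$, the bad points are then confined to a fraction
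\[ (1-Q^{-3})^{j_1-j_0}=O(N^{-\gamma}) \]
of the subcubes of level $j_1$. Here $0<\gamma\leq0.1$ depends only on $p$.

Suppose that $B$ contains the point of a bad triple $t^0$. Throughout $B$ we have $s_i/\lambda_i=t_i^0(1+O(N^{-0.1}))$. Hence each subcube of level $j_1$ contains the points of
\[ (1+o(1))\prod_i\frac{(t_i^0)^2}{s_iQ^{j_1}} \]
integer triples $t$, since each factor is at least a constant times $N^{0.6}$. So the bad triples are a fraction $O(N^{-\gamma})$ of all triples whose point lies in $B$. All those triples lie in $[1,2N]^3$. Summing over $B$ finishes the proof.
\end{proof}

\begin{remark}\label{rem-sieve}
For fixed $s$, the $a_i$ are pairwise coprime polynomials in $t$, and there is no obstruction modulo any prime $\ell$. To see this, permute cyclically so that either $\ell\nmid s_2s_3$ or $\ell$ divides both $s_1$ and $s_2$. Take $t\equiv(1,0,0)$ in the first case and $t\equiv(1,1,1)$ in the second. Then $\ell$ divides at most one $a_i$. By Ekedahl's sieve \cite{Ek}, the triples with pairwise coprime weights have positive density.
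\end{remark}

\section{From characteristic $p$ to characteristic zero.}

In this section we prove Theorem~\ref{thm-hexagon}.

\subsection{Nefness of $D$.}
Use the formulas of the introduction on $\PP^2$, with
\[ f_i=x_i-x_{i+2},\qquad u_i=f_i,\qquad v_i=x_if_{i-1}. \]
Blow up $e$ and the three coordinate points. On the resulting quintic del Pezzo surface, $u$ and $v$ are conic bundles, with fiber classes
\[ U=H-E,\qquad V=2H-E_1-E_2-E_3-E. \]
The map $(u,v)$ to $\Lambda\times\Lambda$ contracts exactly the three lines $f_i=0$.

Over the point $u_i=v_i=0$ lies the torus-fixed point with local coordinates $x_{i+2}/x_{i+1}$ and $x_i/x_{i+2}$. Up to units, these coordinates are $u_i/u_{i+1}$ and $v_i/v_{i+1}$. Let $\nu_i$ be the monomial valuation that gives them weights $\lambda_i$ and $1$. Let $\widetilde X$ be obtained by the three corresponding weighted blowups. Scale their exceptional divisors to $\QQ$-divisors $\cE_i$, so that the pullback of a curve $G=0$ contains $\cE_i$ with coefficient $\nu_i(G)$. Then $\cE_i\cdot\cE_i=-1/\lambda_i$.

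\begin{lemma}\label{lem-D}
The surface $\widetilde X$ dominates $X_\lambda$, and $D$ pulls back to
\[ U+\frac\rho2V-\sum\lambda_i\cE_i. \]
\end{lemma}

\begin{proof}
Adding $(1+\rho/2)E$ to the displayed class gives a toric class. Its polygon lies in the plane $\sum y_i=1+\rho$ and is cut out by the nine inequalities
\[ y_i\geq0,\qquad y_i+y_{i+2}\geq\frac\rho2,\qquad (1+\lambda_i)y_i+\lambda_iy_{i+2}\geq\lambda_i\Big(1+\frac\rho2\Big). \]
The last six define $P_\lambda$, whose vertices are
\[ (y_i,y_{i+1},y_{i+2})=\big(0,\tfrac\rho2,1+\tfrac\rho2\big)\quad\text{and}\quad\big(\lambda_i,1+\tfrac\rho2,\tfrac\rho2-\lambda_i\big). \]
All nine lines support $P_\lambda$, so the toric class is the pullback of $L$.
\end{proof}

It follows that $D\cdot D=\rho-\sum\lambda_i=0$. The exceptional curves of $\widetilde X\to\Lambda\times\Lambda$ meet $D$ nonnegatively. If $C$ is the strict transform of a curve $G(u,v)=0$ of bidegree $(r,n)$, then
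\begin{equation}\label{eq-DC}
D\cdot C=\frac{r\rho}2+n-\sum\nu_i(G).
\end{equation}

Let $p>0$. If $\delta_p(\lambda)>0$, choose $q$ and an odd $k$ with $|q\lambda-k|<1$. Take $F$ as in Proposition~\ref{prop-xi}. Then $\nu_i(\Xi_{q,F})\geq\min(q\lambda_i,k_i)$, so \eqref{eq-mu} and \eqref{eq-DC} show that $D$ is not nef.

Suppose instead that $\delta_p(\lambda)=0$. For $k$ as in \eqref{eq-test}, the form $\Xi_{q,F}$ defines an effective $\QQ$-divisor of class
\[ qU+nV-\sum\min(q\lambda_i,k_i)\cE_i. \]
Divided by $q$, these classes converge to $D$. An irreducible curve with $D\cdot C<0$ must therefore be defined by a factor of some $\Xi_{q,F}$ with $n\leq q\rho/2$. By \eqref{eq-tetra} and \eqref{eq-DC}, the factor is not linear in $u$ or in $v$. So it is some $\Xi_{q',F'}$ as in Lemma~\ref{lem-factors}, and $q'>1$ because $\rho<2$. Then
\[ D\cdot C=\mu(q',n',k')\geq0 \]
by \eqref{eq-mu2}, a contradiction. This proves (1).

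By \eqref{eq-tetra}, $|\lambda-k|>1$ for every odd $k$. Choose a prime $p$ with $(p-1)\lambda\in2\ZZ^3$. Then $q\lambda\equiv\lambda$ modulo $2\ZZ^3$ for every $q$, so $\delta_p(\lambda)=0$. The pair $(X_\lambda,D)$ is defined over $\ZZ$, and nefness passes from a special fiber to the generic fiber. Hence $D$ is nef in characteristic zero.

\subsection{Sections of multiples of $D$.}
We may assume that $K=\CC$. For sufficiently divisible $N$, Lemma~\ref{lem-D} identifies the sections of $ND$ with the forms $G(u,v)$ of bidegree $(N,N\rho/2)$ that satisfy $\nu_i(G)\geq N\lambda_i$.

\begin{lemma}\label{lem-invariants}
For such $N$, the space $H^0(X_\lambda,ND)$ is isomorphic to the space of $\Gamma_\lambda$-invariant binary forms of degree $N$.
\end{lemma}

\begin{proof}
Let $\CC^2$ be the plane $u_1+u_2+u_3=0$. We look for traceless endomorphisms $A_i$ with sum zero such that $A_i$ acts on the line $u_i=0$ by $-\lambda_i/2$. The last condition determines $A_i$ up to adding a nilpotent endomorphism that kills this line. The three lines of nilpotents span $\mathfrak{sl}_2$, so the $A_i$ exist.

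Let $Y$ be a fundamental matrix of the system
\[ dY=\Big(\sum A_i\frac{dv_i}{v_i}\Big)Y \]
on $\Lambda\smallsetminus\{v_1v_2v_3=0\}$. Its local monodromies have product $1$ and traces $2\cos\pi\lambda_i$. These traces determine an irreducible triple in $SL_2(\CC)$ up to conjugacy. We may therefore choose $Y$ so that its monodromy group is $\Gamma_\lambda\subset SU(2)$.

Let $z=v_i/v_{i+1}$. Since $0<\lambda_i<1$, near $z=0$ we can write $Y=R(z)z^{A_i}M$, with $R$ holomorphic, $R(0)=1$ and $M$ constant. Thus every solution $u=Yy$, $y\in\CC^2$, satisfies
\begin{equation}\label{eq-growth}
u=O(|z|^{-\lambda_i/2}),\qquad u_i=O(|z|^{\lambda_i/2}).
\end{equation}

Given a section $G$, consider
\[ I_v(y)=G(Y(v)y,v)\Big/\prod v_i^{N\lambda_i/2}. \]
This is a binary form in $y$, and a multivalued holomorphic function of $v$. By \eqref{eq-growth} and the condition $\nu_i(G)\geq N\lambda_i$, it stays bounded at the three punctures. For an $SU(2)$-invariant Hermitian norm, $\|I_v\|^2$ is single-valued, bounded and subharmonic. It is therefore constant. Its Laplacian is $4\|dI_v/dz\|^2$, so $I_v$ does not depend on $v$. Hence it is invariant under the monodromy.

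Conversely, given an invariant form $I$, put
\[ G=I(Y^{-1}u)\prod v_i^{N\lambda_i/2}. \]
This is single-valued. Let $\ell_\pm$ be the coordinates of $R(z)^{-1}u$ in an eigenbasis of $A_i$ with eigenvalues $\pm\lambda_i/2$. Near $z=0$, the function $G$ is a unit times a form of degree $N$ in $\ell_+$ and $z^{\lambda_i}\ell_-$. So it is bounded and extends holomorphically. Modulo $z$, the coordinate $\ell_+$ is a multiple of $u_i$. Hence $\nu_i(G)\geq N\lambda_i$. The two constructions are inverse to each other.
\end{proof}

If $\Gamma_\lambda$ is finite, it has two independent invariants of a common, sufficiently divisible degree. Then $D$ is a nef divisor on a surface, with self-intersection zero and Iitaka dimension one. Such a divisor is semiample.

Conversely, suppose that a multiple of $D$ is effective. By Lemma~\ref{lem-invariants}, $\Gamma_\lambda$ preserves a nonempty finite subset of $\PP^1$. This subset is not a single point, since $\Gamma_\lambda$ is irreducible. If it has at least three points, then $\Gamma_\lambda$ is finite. If it has two points, then exactly two of the $g_i$ exchange them. The subgroup fixing both points has index two and is generated by $-1$ and the remaining $g_i$. That element has finite order because $\lambda_i$ is rational. So $\Gamma_\lambda$ is finite in every case.

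Nef divisors on a MDS are semiample. Hence $X_\lambda$ is not a MDS when $\Gamma_\lambda$ is infinite, and the proof of Theorem~\ref{thm-hexagon} is complete.

\end{document}
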